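# The shortest string containing all subsets as substrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the shortest word over an $n$-letter alphabet in which every subset of the alphabet occurs as a block of consecutive letters has length $(1+o(1))\binom{n}{\lfloor n/2\rfloor}$. This settles asymptotically a problem studied by Lipski in 1978, whose upper and lower bounds differ by a factor of order $\sqrt n$.

## 1. Introduction

A word *displays* a set $S$ if some $|S|$ consecutive letters are the elements of $S$ in some order. Let $s(n)$ be the least length of a word over $[n]=\{1,\dots,n\}$ that displays every subset of $[n]$. For example, $1234512413524$ displays every subset of $[5]$. The problem comes from file organisation, and appears in Jukna's textbook [7, §9.1.2] as the *memory allocation problem*.

Distinct sets of the same size must start at different positions, so
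$$s(n)\ge W(n):=\binom{n}{\lfloor n/2\rfloor}\sim\sqrt{\frac{2}{\pi n}}\;2^n .$$
Using products of symmetric chains, Lipski [9] proved that $s(n)\le(2/\pi+o(1))2^n$. I know of no published asymptotic improvement of either bound. A routine random construction does give $O(W(n)\log n)$: write each of $\lceil 2W(n)\ln n/n\rceil$ random permutations twice, and append the sets that are missed. We show that the lower bound is asymptotically exact.

**Theorem 1.** $s(n)=(1+o(1))\binom{n}{\lfloor n/2\rfloor}$.

More is known when only the sets of one size $k$ must be displayed. For fixed $k$, Glock, Joos, Kühn and Osthus [6] proved the universal cycle conjecture of Chung, Diaconis and Graham [2]. Dębski and Lonc [3] obtained coverings of length $(1+o(1))\binom nk$ for $k\le n^\alpha$ with $\alpha<1/3$, and asymptotically optimal packings for $k=o(n)$. Small cases are computed in [12]. Theorem 1 gives coverings of length $(1+o(1))\binom nk$ in the new range $k=n/2+o(\sqrt n)$.

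Most of the work goes into the following statement.

**Theorem 2.** Some word over $[n]$ of length at most $(1+o(1))W(n)$ displays all but $o(2^n)$ subsets of $[n]$.

**Method.** We use the idea behind the positioning codes of Chen, Keevash, Kennedy, de Panafieu and Vetta [1]. They split the alphabet into classes so that the letter counts in a window reveal the coordinates of the window. They keep the classes from interfering by repeating material with period equal to the window length, which makes its contribution constant.

Our word must be efficient for about $\sqrt n$ window lengths at once. We divide most of the alphabet into blocks and interleave *chunks* of $\Theta(\sqrt n)$ letters from different blocks. The factors that start in one given chunk and end in another form a *rectangle*, a product of two chains as in [9]. Only boundedly many relevant rectangles end in each chunk, so they can be selected by a hypergraph matching argument.

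The obstacle is that rectangles of different kinds overlap partially. We remove it with a sparse track of extra letters whose counts, as in [1], encode the position and kind of the window. Almost every set can then be decoded to one rectangle responsible for it. In Section 6, periodic repetition takes us from almost all sets to all sets.

Whenever an unordered set is written into a word, its elements are listed in any order.

## 2. Two rounding lemmas

The first lemma is a form of Rödl's nibble [10] for fractional matchings (compare Kahn [8] and Spencer [11]). We need exact marginals and a variance bound, so we give a proof.

**Lemma 3.** For every integer $\kappa\ge2$ and $\varepsilon\in(0,1)$ there are $\eta>0$ and $K$ with the following property. Take a finite hypergraph, with repeated edges allowed, whose edges are nonempty, have size at most $\kappa$, and have weights $\mu(e)\ge0$. Suppose that every *load* $\sum_{e\ni v}\mu(e)$ is at most $1$ and every *codegree* $\sum_{e\ni v,v'}\mu(e)$, $v\ne v'$, is at most $\eta$. Then there is a random matching $\mathcal M$ such that, for every edge $e$ and every real function $f$ on the edges,
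$$\Pr(e\in\mathcal M)=(1-\varepsilon)\mu(e),\qquad \operatorname{Var}\sum_{e\in\mathcal M}f(e)\le K\sum_e\mu(e)f(e)^2 .$$

*Proof.* We may assume that all edges have size $\kappa$ and all loads equal $1$. To arrange this, split the edges into parallel copies of weight at most $\eta$, and pad each with new vertices. Then take many disjoint copies of the hypergraph. On the copies of each vertex, place a complete $\kappa$-uniform hypergraph with equal weights that raise the load to $1$. With enough copies the codegrees remain at most $\eta$, and a random matching for the new hypergraph yields one for the old. Now $\mu(e)\le\eta$ for all $e$.

Put $\beta=\exp(-\kappa)$, $\pi_0=1$ and $\pi_r=\pi_{r-1}-\beta\pi_{r-1}^\kappa$. Then $\pi_r\to0$, so we can fix $r_0$ with $\pi_{r_0}<\varepsilon/2$. In this proof, $o(1)$ refers to $\eta\to0$ and is uniform in the hypergraph.

In each round $r=1,\dots,r_0$, mark each edge $e$ independently with probability $\mu(e)$. Let $M_r$ be the matching of marked edges that meet no other edge marked in that round. Accept the edges of $M_r$ whose vertices are all *free*, that is, in no previously accepted edge.

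*Marginals.* We claim that, for fixed $j$ and $r$, any set $U$ of $j$ vertices is entirely free after round $r$ with probability $\pi_r^j+o(1)$. We use induction on $r$, the case $r=0$ being trivial.

For a bounded number of disjoint edges $e_1,\dots,e_l$, the other edges meeting them have total weight $l\kappa+o(1)$. Thus all of them lie in $M_r$ with probability $(1+o(1))\beta^l\prod_i\mu(e_i)$. Sum over the choices of edges and use the codegree bound. It follows that $M_r$ covers any given $U'\subseteq U$ with probability $\beta^{|U'|}+o(1)$. Also, with probability $1-o(1)$, no edge of $M_r$ contains two vertices of $U$. Hence the number $J$ of edges of $M_r$ meeting $U$ is asymptotically $\operatorname{Bin}(j,\beta)$.

Condition on such an $M_r$, which is independent of the earlier rounds. The set $U$ is free after round $r$ exactly when, before that round, $U$ was free and none of these $J$ edges was entirely free. By induction and inclusion–exclusion, this has probability $\pi_{r-1}^j(1-\pi_{r-1}^{\kappa-1})^J+o(1)$. Averaging over $J$ proves the claim.

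Consequently $e$ is accepted with probability
$$\mu(e)\Big(\sum_{r\le r_0}\beta\pi_{r-1}^\kappa+o(1)\Big)=(1-\pi_{r_0}+o(1))\mu(e).$$
For small $\eta$ this is at least $(1-\varepsilon)\mu(e)$. Obtain $\mathcal M$ by keeping each accepted edge independently, with the probability $\theta(e)$ that makes its marginal exactly $(1-\varepsilon)\mu(e)$.

*Variance.* Let $F$ be the sum of $f$ over the accepted edges. For a pair $x=(e,r)$ write $\mu(x)=\mu(e)$ and $f(x)=f(e)$. Let $\Delta_x$ be the set of pairs whose acceptance changes when the mark of $x$ is flipped. There are constants $K_1,K_2$, depending only on $\kappa$ and $r_0$, such that the following hold for every outcome.

* $|\Delta_x|\le K_1$. Indeed, the flip changes at most $\kappa+1$ edges of $M_r$. In each later round, each vertex whose status has changed affects at most one edge.
* For each pair $y$ there is a set of at most $K_2$ vertices that meets the edge of every $x$ with $y\in\Delta_x$. Indeed, the edge of $M_r$ through a vertex $v$, if any, is found by inspecting the marks at no more than $\kappa$ vertices. The status of $v$ is then determined by the earlier status of at most $\kappa$ vertices. Recursively, the acceptance of $y$ is decided by inspecting the marks at boundedly many vertices.

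The Efron–Stein inequality [4] gives $\operatorname{Var}F\le\sum_x\mu(x)\,\mathbb E(F-F^{(x)})^2$, where $F^{(x)}$ is the value after flipping $x$. By Cauchy–Schwarz,
$$\operatorname{Var}F\le K_1\sum_y f(y)^2\;\mathbb E\sum_x\mu(x)\mathbf 1[y\in\Delta_x].$$
If $x\neq y$ and $y\in\Delta_x$, then $y$ is marked. So the expectation is at most $(1+K_2r_0)\mu(y)$. Apply this bound to $\theta f$ in place of $f$. The final thinning adds at most $\sum_e\mu(e)f(e)^2$ to the variance. ∎

The next lemma applies Lemma 3 at every step of a random process. Its constants do not depend on the number of steps.

**Lemma 4.** For every integer $\kappa\ge1$ and $\varepsilon\in(0,1)$ there are $\eta>0$ and $K$ with the following property. Let $X=(X_0,\dots,X_T)$ be a random sequence with finitely many values. For $t\in[T]$, let $E_t$ be a set of at most $\kappa$ objects, determined by $X_0,\dots,X_t$. Suppose that for all $t$ and all objects $v\ne v'$,

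(i) $\Pr(v\in E_t\mid X_0,\dots,X_{t-1})\le\eta$;

(ii) $\Pr(v,v'\in E_t)\le\eta\Pr(v\in E_t)$.

Then for every $N$ there is a coupling $X^1,\dots,X^N$ of $N$ copies of $X$ such that

(a) if $N\Pr(v\in E_t)\ge1$, then $v\in\bigcup_iE_t(X^i)$ with probability at least $1-\varepsilon$;

(b) $\operatorname{Var}\sum_if(X^i)\le KN\operatorname{Var}f(X)$ for every real function $f$.

*Proof.* Put $\delta=\varepsilon/4$. Let $\eta_0,K_0$ be given by Lemma 3 for $\kappa+1$ and $\delta$. Put $K=K_0+1$ and take $\eta\le\eta_0$ sufficiently small.

Delete from $E_t$ the objects with $N\Pr(v\in E_t)<1$. By adding independent coin tosses to $X_t$, thin the others so that $N\Pr(v\in E_t)=1-\delta$. This preserves (i) and (ii).

Choose $X_0^1,\dots,X_0^N$ independently. Suppose all copies are defined before time $t$. Let $\mu(i,x)$ be the probability, under the law of $X$, that $X_t=x$ given the past of copy $i$. Put
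$$\lambda(v)=\sum_i\Pr(v\in E_t\mid X_{<t}=X^i_{<t}),\qquad \lambda(v,v')=\sum_i\Pr(v,v'\in E_t\mid X_{<t}=X^i_{<t}).$$
Call $v$ *good* if $1-2\delta\le\lambda(v)\le1$ and $\lambda(v,v')\le\eta_0$ for all $v'\ne v$.

For each $(i,x)$, form an edge of weight $\mu(i,x)$. It consists of a vertex representing $i$ and the good objects of the set $E_t$ that results from $X^i_t=x$. Take the random matching of Lemma 3. If it contains the edge $(i,x)$, set $X_t^i=x$. Each unmatched copy chooses independently according to $\mu(i,\cdot)$. A copy is unmatched with probability exactly $\delta$. So, given the whole history, $X^i_t$ has law $\mu(i,\cdot)$. In particular each $X^i$ has the law of $X$.

To prove (b), let $f_t=\mathbb E(f\mid X_0,\dots,X_t)$. Then $\sum_if_t(X^i)$ is a martingale. Given the history, its increment is $\sum_ig_i(X_t^i)$ for functions with $\sum_x\mu(i,x)g_i(x)=0$. By Lemma 3 and the independence of the unmatched choices, the increment has conditional variance at most $K\sum_{i,x}\mu(i,x)g_i(x)^2$. The expectation of this bound is $KN\,\mathbb E(f_t-f_{t-1})^2$. Summing over $t$ and adding $N\operatorname{Var}f_0$ gives (b).

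To prove (a), apply (b) to the summands of $\lambda(v)$ and $\lambda(v,v')$, which lie in $[0,\eta]$ by (i). We get $\mathbb E\lambda(v)=1-\delta$ and $\operatorname{Var}\lambda(v)\le K\eta$. By (ii), $\mathbb E\lambda(v,v')\le\eta$, so also
$$\sum_{v'\ne v}\mathbb E\lambda(v,v')^2\le(K+1)\eta\sum_{v'\ne v}\mathbb E\lambda(v,v')\le(K+1)\kappa\eta .$$
Thus $v$ fails to be good with probability at most $K\eta/\delta^2+(K+1)\kappa\eta/\eta_0^2\le\delta$. A good $v$ is covered by the matching with conditional probability $(1-\delta)\lambda(v)\ge1-3\delta$. ∎

## 3. Parameters and schedules

Sections 3–5 prove Theorem 2. Fix $\varepsilon\in(0,1/10)$ and a prime $d$ that is sufficiently large in terms of $\varepsilon$. Then let $n\to\infty$. Implied constants may depend on $d$ and $\varepsilon$.

Split $[n]$ into *blocks* $A_1,\dots,A_d$ of size $b=\lfloor(n-10n^{0.9})/d\rfloor$ and ten *label classes* $R_1,\dots,R_{10}$ of sizes $\rho_c\sim n^{0.9}$. Put $R=\bigcup_cR_c$. Choose a prime $p$ with $\sqrt b/(4d^2)\le p^2\le\sqrt b/d^2$, and set
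$$h=p^2,\qquad a=\lceil8d^{5/3}\rceil,\qquad M=2ad,\qquad Q=\Big\lfloor\frac{b/2-b^{2/3}}{h}\Big\rfloor,\qquad D=dQ .$$
Thus $a$ and $M$ are constants, $h$ and $D$ have order $\sqrt n$, and $Dh\sim n/2$. Also
$$2d^{-1/3}\sqrt b\le ah,\qquad(2a+1)h\le19d^{-1/3}\sqrt b.\tag{1}$$

Choose distinct primes $p_1,p_2\in[n^{1/3},2n^{1/3}]$ dividing none of $D-1,\dots,D-M$. This is possible because each of these $M$ numbers has at most one prime factor in that range. Put $T=dp_1p_2$, so that $D=o(T)$.

Call an integer $m$ *admissible* if $|m-b/2|\le b^{2/3}$. An *$m$-schedule* on a block $A$ consists of an $m$-set $U\subseteq A$ and disjoint *chunks* $C_1,\dots,C_Q$, each an ordered list of $h$ distinct letters of $U$. The other $O(b^{2/3})$ letters of $U$ are *spare*. A schedule has two types of *view*.

* The *head view* $H(\alpha,e,x)$ is $U$ without $C_{\alpha+1},\dots,C_{\alpha+e}$ and without the last $x$ letters of $C_\alpha$.
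* The *tail view* $G(\alpha,e,x)$ is $U$ without $C_{\alpha-e},\dots,C_{\alpha-1}$ and without the first $x$ letters of $C_\alpha$.

Here $0\le e\le2a$, $0\le x<h$, and all chunk indices must lie in $[Q]$. Put
$$N_m=\max\Big\{\binom b\ell:\ m-(2a+1)h\le\ell\le m\Big\}.$$

**Lemma 5.** For large $n$ and admissible $m$, there is a random list of $N_m$ $m$-schedules, each uniformly distributed, with the following properties.

(a) Fix a type of view, parameters $(\alpha,e,x)$ with $p\le x\le h-p$, and a set $S\subseteq A$ of size $m-eh-x$. With probability at least $1-\varepsilon$, this view equals $S$ for some schedule in the list.

(b) The number of schedules in the list with any given property has variance at most $O(1)$ times its mean.

*Proof.* Expose a uniformly random schedule as follows. Let $X_0$ reveal $U$ and the chunks as unordered sets. Then reveal the letters of each chunk in order, one per step.

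Consider the step revealing letter $y$ of $C_\alpha$. If $p\le y\le h-p$, let $E_t$ consist of all the views $H(\alpha,e,h-y)$ and $G(\alpha,e,y)$, each tagged with its type and with $e$. There are at most $4a+2$ of them, and all are determined at this step. At other steps let $E_t=\emptyset$.

Given the past, each of these views determines the new letter, which is uniform among at least $p$ choices. So (i) of Lemma 4 holds with $\eta=1/p$.

Two different objects with the same tag cannot occur together. Views with different tags are distinct sets $S,S'$ with $|S|\sim b/2$ and $|S\triangle S'|=O(\sqrt b)$. Given $S$, the law of $S'$ is invariant under the permutations of $A$ that preserve $S$. The orbit of $S'$ has size at least $b/3$. So (ii) holds with $\eta=3/b$.

Each view is a uniformly random set of its size, and there are at most $N_m$ sets of that size. Lemma 4 now gives both assertions. ∎

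Call such a list a *book*. For each $k\in[d]$, each admissible $m$ and each $\gamma\in\mathbb F_p$, take an independent book $\mathcal B(k,m,\gamma)$ on $A_k$.

## 4. A random word whose letter counts encode position

In this section the books are fixed.

**Main chunks.** Choose a vector $\mathbf m=(m_1,\dots,m_d)$ of admissible integers satisfying
$$0\le\sum_k(m_k-ah-b/2)<dh,\tag{2}$$
with probability proportional to $\prod_k\binom b{m_k-ah}$. By Vandermonde's identity the normalising sum is at most $dh\,W(db)$. Hence
$$\Pr(\mathbf m)\ge\frac1{dh\,W(db)}\prod_k\binom b{m_k-ah}.\tag{3}$$

Independently for each $k$, choose $\gamma_k\in\mathbb F_p$ uniformly, and then a uniformly random entry of $\mathcal B(k,m_k,\gamma_k)$. Denote the underlying set of this schedule by $U_k$. Let $Y_{(\alpha-1)d+k}$ be its chunk number $\alpha$. This defines $Y_1,\dots,Y_D$. Extend the sequence to all integer indices with period $D$.

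**The code.** Let
$$\Gamma=\mathbb F_d^2\times\mathbb F_p^6\times\mathbb F_{p_1}\times\mathbb F_{p_2},\qquad|\Gamma|=dh^2p^2T .$$
Write $q_1,\dots,q_{10}$ for the ten moduli, all at most $2n^{1/3}$. Fix a bijection $\varphi:\mathbb Z_h\times\mathbb F_p\to\mathbb F_p^3$ and put $\sigma_k=\varphi(m_k\bmod h,\gamma_k)$. For an integer $t\equiv k\pmod d$ with $k\in[d]$, define
$$z_t=(k,\ k^2,\ \sigma_k,\ k\sigma_k,\ t^2,\ t^2)\in\Gamma .$$
The squares make differences decodable, as in the Sidon sets of Erdős and Turán [5]. Represent coordinate $c$ of $z_t$ by $z_t^c\in\{0,\dots,q_c-1\}$. The *reading* of a set $S\subseteq[n]$ is
$$\chi(S)=\big(|S\cap R_c|\bmod q_c\big)_{c=1}^{10}\in\Gamma .$$

**Label chunks.** Do the following independently for each class $R_c$. Let $B_c$ be $\operatorname{Bin}(\rho_c,1/2)$ conditioned to lie in $[\rho_c/3,2\rho_c/3]$. Choose a uniformly random set $F_c\subseteq R_c$ of size $q_c\lfloor B_c/q_c\rfloor-2q_cD$. Then, for $t=1-D,\dots,T$ in turn, let $L_t\cap R_c$ be a uniformly random set of
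$$2q_c+z_t^c-z_{t-1}^c$$
letters avoiding $F_c$ and the preceding $D$ label chunks (all preceding ones, if there are fewer). This defines the label chunks $L_t\subseteq R$. Since $q_cD=O(n^{5/6})=o(\rho_c)$, all these sizes are positive and at least $\rho_c/4$ letters are always available.

**The word.** Let $Z$ consist of all spare letters of the $d$ schedules together with $F_1,\dots,F_{10}$. Then $|Z|=o(n)$. Our random word is
$$L_{1-D}Y_{1-D}\,L_{2-D}Y_{2-D}\cdots L_TY_T,$$
with a copy of $Z$ inserted after $Y_t$ whenever $D\mid t$. Each label chunk has $o(h)$ letters, so the word has length $(1+o(1))hT$.

**Rectangles.** For $t\in[T]$, let $\bar t\in[D]$ be its residue modulo $D$. Call $(t,u)$ *valid* if $u\in[M]$, $d\nmid u$ and $\bar t+u\le D$. For such a pair put $t'=t+u-D$.

For $0\le x,y<h$, consider the factor that starts just after the first $y$ letters of $Y_{t'}$ and ends just before the last $x$ letters of $Y_t$. It contains exactly one copy of $Z$, and its letters are distinct. Let $\mathcal R_{t,u}$ be the family of the $h^2$ sets displayed by these factors.

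Since $Y_{t'}=Y_{t+u}$, the part of such a set outside $R$ is obtained from $\bigcup_kU_k$ by deleting $Y_{t+1},\dots,Y_{t+u-1}$, the last $x$ letters of $Y_t$, and the first $y$ letters of $Y_{t+u}$. Let $i,j\in[d]$ satisfy $i\equiv t$ and $j\equiv t+u\pmod d$. Then $i\ne j$. Put
$$e_k=\#\{r:\ 0<r<u,\ i+r\equiv k\pmod d\}\le2a.\tag{4}$$
The set then has the following parts.

* In $A_i$ it is the head view $H(\lceil\bar t/d\rceil,e_i,x)$.
* In $A_j$ it is the tail view $G(\lceil(\bar t+u)/d\rceil,e_j,y)$.
* In every other block $A_k$ it is $U_k$ without $e_k$ chunks, whose indices depend only on $t,u,k$. We call this the *idle part*.
* In $R$ it is $\Lambda_{t,u}=\bigcup_cF_c\cup L_{t'+1}\cup\dots\cup L_t$.

The sizes of the label chunks telescope:
$$|\Lambda_{t,u}\cap R_c|=q_c\lfloor B_c/q_c\rfloor-2q_cu+z_t^c-z_{t'}^c.\tag{5}$$
So every member of $\mathcal R_{t,u}$ has reading $z_t-z_{t'}$.

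**Lemma 6.** Condition on $\mathbf m$, the $\gamma_k$ and the schedules, and let $(t,u)$ be valid. Suppose that $\Lambda\subseteq R$ has reading $z_t-z_{t'}$ and that $\big||\Lambda\cap R_c|-\rho_c/2\big|\le d\sqrt{\rho_c}$ for all $c$. Then, uniformly,
$$\Pr(\Lambda_{t,u}=\Lambda)=(1+o(1))\,|\Gamma|\,2^{-|R|}.$$

*Proof.* Put $\ell=|\Lambda\cap R_c|$. By (5), $|\Lambda_{t,u}\cap R_c|=\ell$ for exactly $q_c$ values of $B_c$. These are all within $O(n^{1/3})=o(\sqrt{\rho_c})$ of $\ell$, so each has probability $(1+o(1))\binom{\rho_c}\ell2^{-\rho_c}$. By symmetry, $\Lambda_{t,u}\cap R_c$ is uniform given its size. It therefore equals $\Lambda\cap R_c$ with probability $(1+o(1))q_c2^{-\rho_c}$. Multiply over the ten independent classes. ∎

## 5. Proof of Theorem 2

### 5.1 Decoding a set

For $S\subseteq[n]$ put $S_k=S\cap A_k$, $\xi_k=|S_k|-b/2$ and $\bar\xi=\frac1d\sum_k\xi_k$. Call $S$ *typical* if, for all $k$ and $c$,
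$$|\xi_k|\le d^{1/4}\sqrt b,\qquad|\bar\xi|\le d^{-1/3}\sqrt b,\qquad\big||S\cap R_c|-\rho_c/2\big|\le d\sqrt{\rho_c}.$$
By Hoeffding's inequality, the proportion of atypical sets is at most $2d\exp(-2\sqrt d)+2\exp(-2d^{1/3})+20\exp(-2d^2)$. For large $d$ this is at most $\varepsilon/2$.

Let $S$ be typical, and suppose the first coordinate of $\chi(S)$ is nonzero. Decode $S$ as follows. The procedure does not depend on the books.

1. Find the unique $i\ne j$ in $[d]$ for which $(i-j,\ i^2-j^2)$ gives the first two coordinates of $\chi(S)$.

2. Find the unique $\sigma,\sigma'\in\mathbb F_p^3$ for which $(\sigma-\sigma',\ i\sigma-j\sigma')$ gives the next six coordinates. Write $\sigma=\varphi(r_i,\gamma_i)$ and $\sigma'=\varphi(r_j,\gamma_j)$. Define $x,y\in\{0,\dots,h-1\}$ by $x\equiv r_i-|S_i|$ and $y\equiv r_j-|S_j|\pmod h$.

3. Find the unique integer $u\equiv j-i\pmod d$ for which
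$$\theta:=d\bar\xi+x+y+(u-1)h-adh\in[0,dh).$$
By (1), $|\bar\xi|\le ah/2$, and so $u\in[M]$. Define $e_k$ by (4), and put
$$m_k=|S_k|+e_kh+x\mathbf 1[k=i]+y\mathbf 1[k=j].$$
These integers are admissible. The sum in (2) equals $\theta$, so (2) holds.

4. Find the unique $t\in[T]$ with $t\equiv i\pmod d$ for which
$$t^2-(t+u-D)^2=(D-u)(2t-D+u)$$
gives the last two coordinates of $\chi(S)$. Existence and uniqueness follow from the choice of $p_1,p_2$ and the Chinese remainder theorem.

Call $S$ *decodable* if, in addition, $p\le x,y\le h-p$ and $\bar t+u\le D$. Then $(t,u)$ is valid. Moreover, whenever the random word uses the decoded $\mathbf m,\gamma_i,\gamma_j$, we have $z_t-z_{t'}=\chi(S)$.

**Lemma 7.** At least $(1-\varepsilon)2^n$ sets are decodable. Every decodable set satisfies
$$\prod_k\binom b{m_k-ah}\ge(1-\varepsilon)\prod_k\binom b{|S_k|},\qquad\binom b{|S_k|}\le N_{m_k}\le(1+\varepsilon)\binom b{|S_k|}\quad(k\in[d]).\tag{6}$$

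*Proof.* By unimodality, $\operatorname{Bin}(\rho,1/2)$ lies in each residue class modulo $q$ with probability $1/q+O(\rho^{-1/2})$. For uniformly random $S$, the reading $\chi(S)$ is therefore within $o(1)$ of uniform in total variation. It is also independent of $S_1,\dots,S_d$.

Fix $S_1,\dots,S_d$ satisfying the first two typicality conditions, and take a uniform reading. Its first coordinate vanishes with probability $1/d$. Otherwise $(x,y)$ is uniform, and violates its condition with probability $O(p/h)=o(1)$. Given the first eight coordinates, $t$ is uniform among $T/d$ values. At most $MT/D$ elements of $[T]$ have $\bar t>D-M$, so the last condition fails with probability at most $dM/D=o(1)$. The total failure probability is at most $\varepsilon/2+1/d+o(1)<\varepsilon$.

For (6) we use the estimate $\binom b{b/2+\xi}=(1+o(1))W(b)\exp(-2\xi^2/b)$, valid for $\xi=O(\sqrt b)$. Since $|e_k-(u-1)/d|\le1$, step 3 shows that $m_k-ah-b/2$ is within $3h$ of $\xi_k-\bar\xi$. Using $\sum_k(\xi_k-\bar\xi)^2\le\sum_k\xi_k^2$ and $h\le\sqrt b/d^2$, we obtain
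$$\sum_k(m_k-ah-b/2)^2\le\sum_k\xi_k^2+21d^{-3/4}b .$$
This gives the first inequality for large $d$.

The number $|S_k|$ lies in the interval defining $N_{m_k}$. By (1), that interval has length at most $19d^{-1/3}\sqrt b$. Hence
$$1\le N_{m_k}\Big/\binom b{|S_k|}\le(1+o(1))\exp(76d^{-1/12}),$$
which gives the rest. ∎

### 5.2 Choosing the books

Fix a decodable set $S$ and its decoded data. Say that the books *suit* $S$ if the following hold for the views and idle parts specified by $t,u,x,y$.

* Some schedule in $\mathcal B(i,m_i,\gamma_i)$ has head view $S_i$, and some schedule in $\mathcal B(j,m_j,\gamma_j)$ has tail view $S_j$.
* For each $k\ne i,j$, among the $pN_{m_k}$ entries of the books $\mathcal B(k,m_k,\gamma)$, $\gamma\in\mathbb F_p$, the proportion with idle part $S_k$ is at least $(1-\varepsilon/d)\big/\binom b{|S_k|}$.

By Lemma 5(a), the first condition fails with probability at most $2\varepsilon$. In the second, the number of entries with idle part $S_k$ has mean $pN_{m_k}/\binom b{|S_k|}\ge p$. By Lemma 5(b) and the independence of the books, its variance is $O(1)$ times its mean. By Chebyshev's inequality, the second condition fails with probability $o(1)$.

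We can therefore fix books that suit at least $(1-4\varepsilon)2^n$ decodable sets.

Let $S$ be one of these sets, and fix two entries witnessing the first condition. Consider the event that the random word of Section 4

* uses the decoded $\mathbf m,\gamma_i,\gamma_j$ and these two entries,
* has idle part $S_k$ for every $k\ne i,j$, and
* has $\Lambda_{t,u}=S\cap R$.

On this event $\mathcal R_{t,u}$ equals one fixed family $\mathcal R(S)$, which contains $S$. By (3) and Lemma 6,
$$\Pr\big(\mathcal R_{t,u}=\mathcal R(S)\big)\ge\frac{\prod_k\binom b{m_k-ah}}{dh\,W(db)}\cdot\frac1{p^2N_{m_i}N_{m_j}}\cdot\prod_{k\ne i,j}\frac{1-\varepsilon/d}{\binom b{|S_k|}}\cdot\frac{(1+o(1))|\Gamma|}{2^{|R|}} .$$
Now use (6), $|\Gamma|=dh^2p^2T$, and $2^{|R|}W(db)\sim W(n)$. For large $n$ we get
$$\Pr\big(\mathcal R_{t,u}=\mathcal R(S)\big)\ge(1-5\varepsilon)\frac{hT}{W(n)}.\tag{7}$$

### 5.3 Rounding

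We apply Lemma 4 to the random word. Let $X_t=L_t$ for $t\in[T]$, and let $X_0$ record all the other choices. Put
$$E_t=\{(u,\mathcal R_{t,u}):(t,u)\text{ is valid}\},$$
so that $|E_t|\le M$. Note that $\mathcal R_{t,u}$ determines $\Lambda_{t,u}$.

Given the past, $\Lambda_{t,u}$ determines $L_t\cap R_1$. Since $q_1=d$, this is a uniformly random set of a prescribed positive bounded size, chosen from at least $\rho_1/4$ letters. So (i) holds with $\eta=4/\rho_1$.

Different objects with the same $u$ cannot occur together. For $u\ne u'$, the sets $\Lambda_{t,u}\cap R_1$ and $\Lambda_{t,u'}\cap R_1$ are distinct, differ in $O(1)$ letters, and have sizes in $[\rho_1/4,3\rho_1/4]$. The law of $X$ is invariant under permutations of $R_1$. Those that preserve $\Lambda_{t,u}$ fix $\mathcal R_{t,u}$, and under them $\mathcal R_{t,u'}$ has an orbit of size at least $\rho_1/4$. So (ii) also holds with $\eta=4/\rho_1$.

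Take
$$N=\Big\lceil\frac{W(n)}{(1-5\varepsilon)hT}\Big\rceil$$
coupled copies of the word and concatenate them. By (7) and Lemma 4(a), each suited set is displayed with probability at least $1-\varepsilon$. Some outcome therefore displays at least $(1-5\varepsilon)2^n$ sets. Its length is $(1+o(1))W(n)/(1-5\varepsilon)$. Since $\varepsilon$ was arbitrary, Theorem 2 follows. ∎

## 6. From almost all sets to all sets

Let $*$ be a new letter, which will serve as a placeholder.

**Lemma 8.** Let $|A|=m$. There is a word over $A\cup\{*\}$, with at most $(1+o(1))W(m)$ letters from $A$ and at most $(2+o(1))W(m)/m$ stars, that displays $S\cup\{*\}$ for all but $o(2^m)$ sets $S\subseteq A$.

*Proof.* Take the word of Theorem 2. Insert a star into every $\lfloor m/2\rfloor$-th gap, with a uniformly random offset. All but $o(2^m)$ sets were displayed and have size within $m^{2/3}$ of $m/2$. A given factor of such a length receives exactly one star in its interior with probability $1-O(m^{-1/3})$. Hence some offset works. ∎

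A *pointed word* over $A$ is a word with exactly one star and at most $2|A|$ other letters, all from $A$. It *captures* $S\subseteq A$ if it displays $S\cup\{*\}$. Let $g(n)$ be the least number of pointed words that together capture all subsets of an $n$-set.

**Lemma 9.** $g(n)=O(2^nn^{-3/2})$.

*Proof.* Split the alphabet into $A$ and $B$, with $m=|A|=\lceil n/2\rceil$. For each star in the word of Lemma 8, form a pointed word by deleting all other stars and keeping the nearest $m$ letters on each side, or as many as there are. For large $n$ this gives $O(2^mm^{-3/2})$ pointed words over $A$ that miss at most $2^m/10$ subsets of $A$.

For each of these words and each $Y\subseteq B$, replace $*$ by $*Y$. For each missed set $S\subseteq A$, replace $*$ by $*S$ in every word of an optimal family for $B$. The resulting words are pointed words over $A\cup B$, and they capture every subset. Hence, for an absolute constant $C$ and all large $n$,
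$$g(n)\le C\,2^nn^{-3/2}+\tfrac1{10}\,2^{\lceil n/2\rceil}g(\lfloor n/2\rfloor).$$
Writing $c(n)=g(n)n^{3/2}2^{-n}$, we get $c(n)\le C+\frac{3^{3/2}}{10}\,c(\lfloor n/2\rfloor)$. Since $3^{3/2}<10$, the sequence $c(n)$ is bounded. ∎

**Proof of Theorem 1.** Fix $\delta\in(0,1/2)$. Split $[n]$ into $A$ and $B$ with $|B|=\lfloor\delta n\rfloor$, and put $m=|A|$. Take the word of Lemma 8 over $A\cup\{*\}$. Call $S\subseteq A$ *missed* if this word does not display $S\cup\{*\}$.

For each $Y\subseteq B$, write a copy of this word with every star replaced by $Y$. These copies display every set whose intersection with $A$ is not missed. Their total length is at most
$$2^{|B|}W(m)\Big(1+\frac{2|B|}m+o(1)\Big)=(1+O(\delta)+o(1))W(n),$$
with an absolute implied constant.

For each of the $o(2^m)$ missed sets $S$, write all words of an optimal family of pointed words over $B$, with the star replaced by $S$. These display $S\cup Y$ for every $Y\subseteq B$. Each has length at most $2n$. By Lemma 9, their total length is at most
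$$o(2^m)\cdot O\big(2^{|B|}(\delta n)^{-3/2}\big)\cdot2n=o(W(n)).$$

The concatenation of all these words displays every subset of $[n]$. Thus $\limsup s(n)/W(n)\le1+O(\delta)$. Letting $\delta\to0$ and recalling that $s(n)\ge W(n)$ completes the proof. ∎
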